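\documentclass[12pt]{amsart}
\usepackage[textwidth=16cm, textheight=22cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ii{\mathrm{i}}
\def\core{\operatorname{core}}
\def\jsr{\hat{\rho}}
\def\sch{\mathsf{S}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}

\begin{document}

\title{The core of a contraction and the critical exponent of $\ell_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the critical exponent of $\ell_p^n$ is finite for every
real $p\geq 1$, with a bound independent of $p$. The same holds for
subspaces of Schatten classes and for products of several
contractions. The proof adapts the argument by which the core of a
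nonnegative matrix is shown to be generated by eigenvectors of its
powers, with analytic cells in place of extremal rays.

A second form of this argument proves the normed finiteness conjecture
of Lagarias and Wang for every norm definable in $\R_{\mathrm{an},\exp}$,
and in particular for every semialgebraic norm. We also show that, for
$1<p<\infty$, the critical exponent of $\ell_p^n$ is at most $6n^4\,30^n$.
\end{abstract}

\maketitle

\section{Introduction}

A linear contraction $T$ of a finite-dimensional normed space $X$ has
spectral radius one exactly when all its powers have norm one. The
{\bf critical exponent} $q(X)$ tells how many powers have to be
inspected. It is the least $q$ such that
\[
\|T\|=\|T^q\|=1\quad\Longrightarrow\quad\rho(T)=1
\]
for all linear maps $T$ of $X$, and it is infinite if there is no such $q$.

Ma\v{r}\'{\i}k and Pt\'ak~\cite{MP} found that
$q(\ell_1^n)=q(\ell_\infty^n)=n^2-n+1$, and Pt\'ak~\cite{Ptak} that
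$q(\ell_2^n)=n$. The problem for the other $\ell_p$ norms dates from
the same period; see Perles~\cite{Per} and the account of critical
exponents in Belitskii and Lyubich~\cite{BL}. Even finiteness is an
issue, since it fails for some norms in the plane. Kirzhner and
Tabachnikov~\cite{KT} proved that $q(X)<\infty$ if the unit sphere lies
in an algebraic variety which avoids the origin. This covers rational
$p$, with a bound depending on the numerator and denominator of $p$.
As far as we know, finiteness for irrational $p$ in general dimension
has remained open, as has the existence of a bound independent of $p$.
Our first purpose is to prove both.

There is a companion problem for several contractions. The {\bf normed
finiteness conjecture} of Lagarias and Wang~\cite{LW} states, for a
given norm, that every finite set of contractions with joint spectral
radius one has a product with spectral radius one. It holds for
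polytope norms, by Gurvits~\cite{Gur}. Lagarias and Wang proved it when
the sphere lies in the zero set of a function that is analytic on a
neighbourhood of the whole ball and nonzero at the origin. This
condition excludes $\ell_p^n$ for irrational $p$ and $n\geq2$, and it also
excludes some semialgebraic norms. Some restriction is necessary, by
the counterexamples of Bousch and Mairesse~\cite{BM} and of Blondel,
Theys and Vladimirov~\cite{BTV}. Our second purpose is to prove the
conjecture for all norms that can be defined using arithmetic
operations, restricted analytic functions and the exponential function.

The method comes from the theory of the {\bf core} of a nonnegative
matrix, introduced by Pullman~\cite{Pul} and developed, in nonnegative
and in max algebra, by Butkovi\v{c}, Schneider, Sergeev and
Tam~\cite{BSST}. The images of the orthant under the powers of a matrix
are nested, and the number of their generators stays bounded. The
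matrix therefore permutes the finitely many extremal rays of the
intersection, and each of these rays is an eigenray of a power. We
apply this reasoning to the parts of the unit sphere reached by the
images of the unit ball. They are nested, and o-minimality bounds the
number of their analytic pieces. Some piece must then return to
itself, and analytic continuation turns this return into spectral radius one.

Several other ingredients have precedents. The same nested sets are
used by Aubrun and Bai~\cite{AB} for affine maps of the Euclidean ball.
The induction on dimension and word length in Section~\ref{s:core}
follows the pattern of the Euclidean case in~\cite{LW}. Minimal
invariant sets and the rank of limit products appear in the work of
Morris~\cite{Mor} on the joint spectral radius. Section~\ref{s:explicit}
uses a zero estimate of Voorhoeve~\cite{Voo}, and removes a real
exponent by Rolle's theorem, as in the theory of fewnomials~\cite{Kho}.

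Section~\ref{s:prel} collects the background, and Section~\ref{s:key}
states the three main theorems. Section~\ref{s:core} proves the first
of them, using one proposition whose proof is postponed to
Section~\ref{s:cont}. Section~\ref{s:tame} proves the normed finiteness
conjecture for tame norms. Section~\ref{s:explicit} gives the explicit
bound, and Section~\ref{s:examples} shows by examples the limits of
these results.

\section{Preliminaries}
\label{s:prel}

\subsection{Contractions and their products}

Throughout, $X$ is a finite-dimensional real normed space with closed
unit ball $B$ and unit sphere $S$. The open ball with centre $v$ and
radius $\delta$ is $D(v,\delta)$. A {\em contraction} is a linear map
of $X$ with norm at most $1$. A complex space can be treated as a real
one, since this changes neither $\|T\|$ nor
$\rho(T)=\lim\|T^k\|^{1/k}$.

Let $\Sigma=\{T_1,\ldots,T_m\}$ consist of contractions. For a word
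$w=a_1\ldots a_k$ over $\{1,\ldots,m\}$ put $|w|=k$ and
$T_w=T_{a_k}\cdots T_{a_1}$. A {\em factor} of $w$ is a nonempty block
of consecutive letters. The {\em joint spectral radius} is
\[
\jsr(\Sigma)=\lim_{k\to\infty}\max_{|w|=k}\|T_w\|^{1/k}\leq 1 .
\]
By submultiplicativity there are two cases. Either $\jsr(\Sigma)<1$ and
$T_w\to0$ as $|w|\to\infty$, or $\jsr(\Sigma)=1$ and there are
products of norm one of every length.

\subsection{Tame sets}

We call a subset of $\R^b$ {\em tame} if it is definable, with
parameters, in $\R_{\mathrm{an},\exp}$, the real field with restricted
analytic functions and exponentiation. A norm is tame if its unit ball
is. By a {\em cell} we mean a tame, embedded, real-analytic
submanifold that is analytically diffeomorphic to some $\R^d$,
$d\geq 0$. The {\em dimension} of a tame set is the largest dimension
of a cell contained in it, and $\dim\emptyset=-1$. We need the
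following standard facts, of which (ii) is the analytic cell
decomposition theorem applied to a family.

\begin{theorem}[{\cite{DM,Dri}}]
\label{t:omin}
\begin{itemize}
\item[{\rm (i)}] Semialgebraic sets and the graph of
$(t,p)\mapsto t^p$, for $t\geq0$ and $p>0$, are tame. So is every set
defined from tame sets by a first-order formula.
\item[{\rm (ii)}] If $Z\subseteq\R^a\times\R^b$ is tame, then there is
an integer $M$ such that every fibre $\{x\colon (t,x)\in Z\}$ is a
disjoint union of at most $M$ cells.
\item[{\rm (iii)}] The dimension of a finite union of tame sets is the
largest of their dimensions. Linear maps do not increase dimension. A
tame subset of a cell $C$ has dimension $\dim C$ if and only if it has
nonempty interior in $C$.
\end{itemize}
\end{theorem}

Cells are countable unions of compact sets. Baire's theorem therefore
gives the following.
\begin{itemize}
\item[($*$)] If a continuous map sends a nonempty locally compact
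metric space into a finite union of cells, then it sends some nonempty
open set into one of these cells.
\end{itemize}

\subsection{Schatten norms}

Let $s_1(x)\geq\ldots\geq s_N(x)$ be the singular values of a complex
$N\times N$ matrix $x$. They are continuous semialgebraic functions of
$x$. For $1\leq p<\infty$, the {\em Schatten class} $\sch_p^N$ is the
space $M_N(\C)$ with the norm
\[
\|x\|_p=\bigl(s_1(x)^p+\ldots+s_N(x)^p\bigr)^{1/p}.
\]
Its diagonal matrices form a copy of complex $\ell_p^N$, which contains
real $\ell_p^N$.

\begin{theorem}[Rellich; see {\cite[Ch.~II, \S6]{Kato}}]
\label{t:rellich}
If a Hermitian matrix depends real-analytically on $t\in\R$, then its
eigenvalues, with multiplicities, can be listed as real-analytic
functions on $\R$.
\end{theorem}

\subsection{Exponential polynomials}

Let $f(t)=\sum_j P_j(t)e^{\lambda_jt}$, with distinct complex exponents
$\lambda_j$ and nonzero polynomials $P_j$. The {\em order} of $f$ is
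$\sum_j(1+\deg P_j)$. It equals the dimension of the space spanned by
$f$ and its derivatives. The {\em width} of $f$ is
$\max\operatorname{Im}\lambda_j-\min\operatorname{Im}\lambda_j$. We
include a proof of the zero estimate in the form we need.

\begin{lemma}[cf.~\cite{Voo}]
\label{l:zeros}
A nonzero exponential polynomial of order $h$ and width $\Theta$ has at
most $h-1+\Theta L/\pi$ distinct zeros in a closed real interval $I$ of
length $L$.
\end{lemma}
\begin{proof}
On $I$, write a nonzero exponential polynomial $g$ as $g_0e^{\ii\psi}$,
with $g_0$ and $\psi$ real-valued and analytic. Put
\[
Z(g)=\#\{t\in I\colon g(t)=0\}+\frac1\pi\int_I|\psi'(t)|\,dt .
\]
Since $\operatorname{Re}(e^{\ii\varphi}g)=g_0\cos(\psi+\varphi)$, the
number $Z(g)$ is the average over $\varphi\in[0,\pi)$ of the number of
zeros of $\operatorname{Re}(e^{\ii\varphi}g)$ in $I$. By Rolle's theorem,
$Z(g)\leq Z(g')+1$ if $g'\neq0$. From the definition,
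$Z(e^{\mu t}g)\leq Z(g)+|\operatorname{Im}\mu|L/\pi$.

Let $f$ have order $h$ and width $\Theta$. Let $\lambda$ be an exponent
of $f$ with least imaginary part, and put $g=e^{-\lambda t}f$. It
suffices to prove $Z(g)\leq h-1+\Theta L/\pi$, which we do by induction
on $h$. If $h=1$, then $g$ is constant and $Z(g)=0$. Otherwise $g'$ has
order $h-1$. Let $\mu$ be an exponent of $g'$ with least imaginary part
$\omega$. Then $\omega\geq0$, and $g'$ has width at most $\Theta-\omega$. Hence
\[
Z(g)\leq 1+\frac{\omega L}{\pi}+Z(e^{-\mu t}g')
\leq 1+\frac{\omega L}{\pi}+h-2+\frac{(\Theta-\omega)L}{\pi}.\qedhere
\]
\end{proof}

\section{Dictionary and key results}
\label{s:key}

For a contraction $T$ define
\[
\core(T)=\bigcap_{k\geq1}T^k(B),\qquad R(T)=S\cap T(B).
\]
Thus $R(T)$ is the part of the sphere reached by $T$, and it is
nonempty exactly when $\|T\|=1$. The table compares our argument with
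that of~\cite[Section~4]{BSST}.
\[
\begin{array}{lll}
 & \text{Nonnegative matrix }A & \text{Contraction }T\\[2pt]
\text{Nested sets} & \operatorname{span}(A^k) & R(T^k)\\
\text{Bounded complexity} & \text{at most $n$ generators} & \text{at most $M$ cells}\\
\text{Periodicity} & \text{extremals are permuted} & \text{a cell returns to itself}\\
\text{Conclusion} & \text{eigenvectors of a power} & \text{spectral radius one}
\end{array}
\]

The first key result settles the finiteness of $q(\ell_p^n)$.

\begin{maintheorem}
\label{t:uniform}
For all $N,m\geq1$ there is an integer $K(N,m)$ with the following
property. Let $1\leq p<\infty$, let $X$ be a real subspace of
$\sch_p^N$, and let $T_1,\ldots,T_m$ be contractions of $X$. Then every
word $w$ of length $K(N,m)$ with $\|T_w\|=1$ has a factor $v$ with
$\rho(T_v)=1$.

In particular, $q(\ell_p^n)\leq K(n,1)$ for all $p$, over the reals and
over the complex numbers.
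\end{maintheorem}

Passing to adjoints reverses words and preserves norms and spectral
radii. So the theorem also holds for the duals of these spaces,
including $\ell_\infty^n$.

For a general tame norm there is no such bound on the length
(Section~\ref{s:examples}). Nevertheless, the following holds.

\begin{maintheorem}
\label{t:tame}
Let $\Sigma$ be a finite set of contractions for a tame norm. If
$\jsr(\Sigma)=1$, then $\rho(T_w)=1$ for some nonempty word $w$.
\end{maintheorem}

We do not compute $K(N,m)$. For one contraction of $\ell_p^n$ we have
an explicit bound, which applies to each vector separately.

\begin{maintheorem}
\label{t:explicit}
Let $1<p<\infty$. Put $q=6n^4\,30^n$ for complex $\ell_p^n$, and
$q=12n^4\,30^{\lfloor n/2\rfloor}$ for real $\ell_p^n$. If $T$ is a
contraction of $\ell_p^n$, linear over the respective field, and
$\|T^qx\|=\|x\|$, then $\|T^kx\|=\|x\|$ for all $k$. Consequently
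$q(\ell_p^n)\leq q$.
\end{maintheorem}

The nilpotent shift shows that $q(\ell_p^n)\geq n$. We do not determine
the exact value of $q(\ell_p^n)$, nor whether it is bounded by a
polynomial in $n$ independent of $p$.

\section{The core argument}
\label{s:core}

\subsection{Basics}

If $U,V$ are contractions, $x\in B$ and $\|UVx\|=1$, then $\|Vx\|=1$. Hence
\begin{equation}
\label{e:nested}
R(UV)\subseteq R(U)\cap U(R(V)).
\end{equation}
In particular, the sets $R(T^k)$ decrease to $S\cap\core(T)$. The next
lemma takes the place of the fact that every power of an $n\times n$
matrix has only $n$ columns.

\begin{lemma}
\label{l:cells}
There is an integer $M=M(N)$ such that $R(U)$ is a disjoint union of at
most $M$ cells, for every $p\in[1,\infty)$, every real subspace $X$ of
$\sch_p^N$ and every contraction $U$ of $X$.
\end{lemma}
\begin{proof}
Write $X$ as the range of a real-linear map $P$ of $M_N(\C)$, and
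extend $U$ to a real-linear map of $M_N(\C)$. Then
\[
R(U)=\Bigl\{UPz\colon z\in M_N(\C),\ \sum_j s_j(Pz)^p\leq1,\
\sum_j s_j(UPz)^p=1\Bigr\}.
\]
By Theorem~\ref{t:omin}(i), these sets are fibres of a single tame set,
with parameters $(p,P,U)$. Apply Theorem~\ref{t:omin}(ii).
\end{proof}

\subsection{Returning cells}

We say that a cell $C\subseteq S$ {\em returns} under a linear map $V$
if $V$ maps a nonempty open subset of $C$ homeomorphically onto an open
subset of $C$.

\begin{proposition}
\label{p:pigeon}
Let $X$ and $M$ be as in Lemma~\ref{l:cells}, and let
$T_1,\ldots,T_m$ be contractions of $X$. Let $u=u_1\ldots u_L$, where
the words $u_j$ have a common length $l$ and $L>Mm^l$. Suppose that
$d\geq0$ and that $\dim R(T_{u_j})\leq d$ for all $j$. Then either
$\dim R(T_u)<d$, or some cell in $S$ returns under $T_v$ for a factor
$v$ of $u$.
\end{proposition}
\begin{proof}
For each word $y$ of length $l$, fix a partition of $R(T_y)$ into at
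most $M$ cells. Suppose that $\dim R(T_u)\geq d$. By~\eqref{e:nested},
this dimension equals $d$. Put $W_1=I$ and $W_j=T_{u_2\ldots u_j}$ for
$j\geq2$, and let
\[
Z=\{z\in R(T_{u_1})\colon \|W_Lz\|=1\}.
\]
Then $Z$ is tame, $\dim Z\leq d$, and
\[
W_L(Z)=R(T_u),\qquad W_j(Z)\subseteq R(T_{u_j})\quad(1\leq j\leq L).
\]

Partition $Z$ into finitely many cells. One of them, $Z_0$, has
$\dim W_L(Z_0)=d$, and hence $\dim Z_0=d$. The restriction of $W_L$ to
$Z_0$ has rank $d$ at some point. Otherwise its image would have
$d$-dimensional Hausdorff measure zero, by the area formula, although it
contains a $d$-dimensional cell. So $W_L$ is an injective immersion on
a nonempty open set $O\subseteq Z_0$. The same is true of each $W_j$,
because $W_L$ factors through $W_j$.

Applying ($*$) $L$ times, we shrink $O$ so that each $W_j(O)$ lies in
one cell $C_j$ of the chosen partition of $R(T_{u_j})$. Since
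$\dim C_j\leq d$, the immersion $W_j$ is a diffeomorphism of $O$ onto
an open subset of $C_j$.

There are at most $Mm^l<L$ possible pairs $(u_j,C_j)$, so $C_i=C_j$ for
some $i<j$. Put $v=u_{i+1}\ldots u_j$. Then $W_j=T_vW_i$, so $T_v$ maps
$W_i(O)$ homeomorphically onto $W_j(O)$. Thus $C_i$ returns under $T_v$.
\end{proof}

Proposition~\ref{p:return} below shows that in a subspace of
$\sch_p^N$, a contraction under which a cell returns has spectral radius
one. Its proof is independent of this section, and we use it now.

\begin{proof}[Proof of Main Theorem~\ref{t:uniform}]
Put $b=2N^2$ and define
\[
l_0=1,\qquad l_{s+1}=(Mm^{l_s}+1)\,l_s,\qquad K(N,m)=l_b .
\]
Let $|w|=l_b$, and suppose that $\rho(T_v)<1$ for all factors $v$ of
$w$. By Proposition~\ref{p:return}, no cell returns under any such
$T_v$. We claim that for $0\leq s\leq b$, every factor $u$ of $w$ of
length $l_s$ satisfies
\[
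\dim R(T_u)\leq b-1-s .
\]
For $s=0$ this holds because $S$ has empty interior in
$M_N(\C)\cong\R^b$. The step from $s$ to $s+1$ is
Proposition~\ref{p:pigeon}, with $l=l_s$ and $d=b-1-s$. For $s=b$ we
obtain $R(T_w)=\emptyset$, that is, $\|T_w\|<1$. This proves the first
assertion. The second is the case $m=1$, since $\rho(T^j)=\rho(T)^j$.
\end{proof}

\section{Continuation of the unit sphere}
\label{s:cont}

The equation $\sum_j s_j^p=1$ need not survive analytic continuation
past a zero of some $s_j$. We show that it survives up to factors of
modulus one, and this is enough to keep the continuation away from the origin.

Fix $p\in[1,\infty)$, and let $\phi\colon\R^d\to M_N(\C)$ be
real-analytic. Call a nonempty open set $G\subseteq\R^d$ {\em good} for
$\phi$ if there are complex constants $c_1,\ldots,c_N$ of modulus one
such that
\begin{equation}
\label{e:good}
\sum_{j=1}^N c_j\,s_j(\phi(z))^p=1\qquad\text{for all }z\in G .
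\end{equation}

\begin{lemma}
\label{l:continue}
If $\phi$ has a good set, then every nonempty open subset of $\R^d$
contains a good set, and $\|\phi(z)\|_p\geq1$ for all $z\in\R^d$.
\end{lemma}
\begin{proof}
Assume~\eqref{e:good}, fix $a\in G$, and let $z\in\R^d$ be arbitrary.
Put $x(t)=\phi(a+t(z-a))$. By Theorem~\ref{t:rellich}, the eigenvalues
of $x(t)^*x(t)$ are real-analytic functions
$e_1(t),\ldots,e_N(t)\geq0$.

Choose an open interval $I\subseteq(-1,1)$ on which $a+t(z-a)\in G$, and
on which each of the functions $e_j$ and $e_j-e_k$ is either identically
zero or nowhere zero. Number the $e_j$ in nonincreasing order on $I$. Then
\[
\sum_j c_j\,e_j(t)^{p/2}=1\qquad(t\in I).
\]

For small $\delta>0$, all $e_j$ are holomorphic near the rectangle
$Q=[-1,2]+\ii[0,\delta]$, and those that are not identically zero have
no zeros in $Q\setminus\R$. If $e_j\equiv0$, put $g_j=0$. Otherwise,
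$Q$ with the finitely many zeros of $e_j$ removed is star-shaped about
any interior point. So $e_j$ has a continuous logarithm there which is
real on $I$. Put $g_j=\exp(\frac p2\log e_j)$, and $g_j=0$ at the zeros
of $e_j$. As $p$ is real, $|g_j|=|e_j|^{p/2}$, so $g_j$ is continuous
on $Q$.

The function $\sum_jc_jg_j-1$ is continuous on $Q$, holomorphic inside,
and zero on $I$. By the reflection principle it vanishes on $Q$. Since
$e_j(1)\geq0$, we have $g_j(1)=e^{\ii\pi pk_j}e_j(1)^{p/2}$ for some
integer $k_j$. Hence
\begin{equation}
\label{e:twisted}
\sum_j c_j\,e^{\ii\pi pk_j}\,s_{\tau(j)}(\phi(z))^p=1
\end{equation}
for some integers $k_1,\ldots,k_N$ and some permutation $\tau$.

For fixed $k_1,\ldots,k_N$ and $\tau$, equation~\eqref{e:twisted}
defines a closed set of points $z$. We have shown that these countably
many closed sets cover $\R^d$. By Baire's theorem, every nonempty open
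set contains a nonempty open subset of one of them, and this subset is
good. The last assertion follows from~\eqref{e:twisted} by the triangle
inequality.
\end{proof}

\begin{proposition}
\label{p:return}
Let $X$ be a real subspace of $\sch_p^N$, and let a cell $C\subseteq S$
return under a contraction $V$ of $X$. Then $\|V^kx\|_p=1$ for all
$x\in C$ and $k\geq0$. In particular, $\rho(V)=1$.
\end{proposition}
\begin{proof}
Identify $C$ analytically with $\R^d$, and let $\phi_k$ be the
restriction of $V^k$ to $C$. Let $V$ map the nonempty open set
$O\subseteq C$ homeomorphically onto an open subset of $C$.

The whole of $C$ is good for $\phi_0$, with all $c_j=1$. Suppose that
$\phi_k$ has a good set. By Lemma~\ref{l:continue}, it has a good set
$G\subseteq V(O)$. On $O$ we have $\phi_{k+1}=\phi_k\circ V$, so
$O\cap V^{-1}(G)$ is good for $\phi_{k+1}$. Thus every $\phi_k$ has a
good set, and Lemma~\ref{l:continue} gives $\|V^kx\|_p\geq1$ on $C$.
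The reverse inequality holds because $V$ is a contraction.
\end{proof}

\section{Tame norms}
\label{s:tame}

Proposition~\ref{p:return} fails for general tame norms. However, when
$\jsr(\Sigma)=1$ there are infinite trajectories on the sphere. We use
their recurrence to find a piece of a cell that is mapped entirely into itself.

\subsection{Reduction to rank one}

\begin{lemma}
\label{l:rankone}
In proving Main Theorem~\ref{t:tame}, we may assume that every limit of
products $T_w$ with $|w|\to\infty$ has rank at most one.
\end{lemma}
\begin{proof}
Regard $\Lambda^rX$ as the space of alternating $r$-linear forms on
$X^*$, with the norm
\[
\|\omega\|=\max\{|\omega(f_1,\ldots,f_r)|\colon \|f_1\|,\ldots,\|f_r\|\leq1\}.
\]
This norm is tame by Theorem~\ref{t:omin}(i). The maps $\Lambda^rT_a$
are contractions for it, and $\Lambda^1X=X$. Let $r\leq\dim X$ be the
largest integer with $\jsr(\Lambda^r\Sigma)=1$. Then
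$\Lambda^{r+1}T_w\to0$ as $|w|\to\infty$, so every limit $E$ of such
products $T_w$ has rank at most $r$.

By compactness, every limit of the products $\Lambda^rT_w$ with
$|w|\to\infty$ has the form $\Lambda^rE$ for such an $E$. It therefore
has rank at most one. Finally,
$\rho(\Lambda^rT_w)\leq\rho(T_w)^r\leq1$. So the conclusion of the
theorem for $\Lambda^r\Sigma$ implies the conclusion for $\Sigma$.
\end{proof}

\subsection{A cell of least dimension}

\begin{proof}[Proof of Main Theorem~\ref{t:tame}]
We make the assumption of Lemma~\ref{l:rankone}. A {\em trajectory} is
a sequence $\xi=(a_k,x_k)_{k\geq0}$ of letters $a_k$ and points
$x_k\in S$ with $x_{k+1}=T_{a_k}x_k$. The trajectories form a compact
metrizable space, on which the shift $\sigma$ acts continuously. This
space is nonempty, because there are products of norm one of every
length. Let $\cM$ be a minimal nonempty closed subset with
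$\sigma(\cM)\subseteq\cM$.

1. {\em Choice of a cell.} Call a tame set $Y\subseteq S$ {\em large}
if $\{\xi\in\cM\colon x_0(\xi)\in Y\}$ has nonempty interior in $\cM$.
The sphere itself is large. Let $d$ be the least dimension of a large
set. By ($*$), there is a large cell $C$ of dimension $d$. Choose a
nonempty open set $\cO\subseteq\cM$ with $x_0(\cO)\subseteq C$. Fix
$\xi\in\cO$ and put $v=x_0(\xi)$.

As $C$ is an embedded analytic submanifold, there are $\delta>0$ and a
real-analytic map $f$ on $D(v,2\delta)$ whose zero set is
$C\cap D(v,2\delta)$. Choose a connected open neighbourhood $C_0$ of
$v$ in $C$, and $\varepsilon>0$, such that
\[
C\cap D(v,\varepsilon)\subseteq C_0\subseteq D(v,\delta).
\]

2. {\em Recurrence.} The limit points of the orbit of $\xi$ form a
nonempty closed invariant subset of $\cM$, which must be $\cM$. So
$\sigma^{k_j}\xi\to\xi$ for some $k_j\to\infty$. Let $U_j$ be the
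product given by the first $k_j$ letters of $\xi$. Then $U_jv\to v$.
Passing to a subsequence, we may assume that $U_j\to E$, and that
$\sigma^{k_j}\xi\in\cO$ and $\|U_jv-v\|<\delta$ for all $j$. We have
$Ev=v$, so the range of $E$ is $\R v$. Since $U_j$ is a contraction,
$U_j(C_0)\subseteq D(v,2\delta)$.

3. {\em Each $U_j$ maps $C_0$ into $C$.} Consider the tame set
\[
Y_j=\{x\in C\cap D(v,\varepsilon)\colon U_jx\in C\}.
\]
Take all $\eta\in\cO$ which have the same first $k_j$ letters as $\xi$
and satisfy $\sigma^{k_j}\eta\in\cO$ and
$x_0(\eta)\in D(v,\varepsilon)$. They form an open subset of $\cM$
containing $\xi$, and $x_0(\eta)\in Y_j$ for each of them. So $Y_j$ is
large. By the choice of $d$, it has dimension $d$, and hence nonempty
interior in $C$. The analytic map $f\circ U_j$ on the connected
manifold $C_0$ vanishes on $Y_j\subseteq C_0$, and therefore on all of
$C_0$. Thus $U_j(C_0)\subseteq C$.

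4. {\em Some $U_j$ maps $C_0$ into itself.} Letting $j\to\infty$ in
step~3 gives $E(C_0)\subseteq S\cap\R v=\{v,-v\}$. As $C_0$ is
connected and $Ev=v$, we obtain $E(C_0)=\{v\}$. The convergence
$U_j\to E$ is uniform on the bounded set $C_0$. Hence, for large $j$,
\[
U_j(C_0)\subseteq C\cap D(v,\varepsilon)\subseteq C_0 .
\]
For such $j$ we have $\|U_j^kv\|=1$ for all $k$, and so $\rho(U_j)=1$.
\end{proof}

The following consequence applies to every counterexample to the
finiteness conjecture, such as those in~\cite{BM,BTV}, once it is
scaled to have joint spectral radius one.

\begin{corollary}
\label{c:wild}
Let $\Sigma$ be a finite set of real square matrices with
$\jsr(\Sigma)=1$, all of whose products have spectral radius less than
one. Then no bounded tame set with nonempty interior is mapped into
itself by all matrices of $\Sigma$.
\end{corollary}
\begin{proof}
Let $Y$ be such a set. The closed convex hull of $Y\cup(-Y)$ is tame,
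by Carath\'eodory's theorem. It is the unit ball of a norm in which
$\Sigma$ consists of contractions, contrary to Main Theorem~\ref{t:tame}.
\end{proof}

\section{Finite stabilization in $\ell_p^n$}
\label{s:explicit}

We now prove the explicit bound. We pass to a power of $T$ whose
eigenvalues have small arguments, and interpolate both an orbit and its
norming functionals by exponential polynomials. Lemma~\ref{l:zeros}
then does the work of the bound on the number of cells.

\begin{proof}[Proof of Main Theorem~\ref{t:explicit}]
Assume $\|x\|=\|T^qx\|=1$, and put $\alpha=p-1$, $\theta=\pi/15$ and
$K=6n^4$.

1. {\em Choice of a power.} By Dirichlet's approximation theorem, for
any $\nu$ real numbers $\beta_j$ there is an integer $r$ with
$1\leq r\leq30^\nu$ such that every $r\beta_j$ is within $1/30$ of an
integer. Apply this to the arguments of the nonzero eigenvalues of $T$,
divided by $2\pi$. We find $r\leq30^n$ such that all nonzero
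eigenvalues of $U=T^r$ have arguments in $[-\theta,\theta]$. If $T$ is
real, we work with $T^2$ and take one eigenvalue from each nonreal
conjugate pair. This gives $r\leq2\cdot30^{\lfloor n/2\rfloor}$. In
both cases $rK\leq q$, so the vectors $x_k=U^kx$ have norm one for
$0\leq k\leq K$.

2. {\em Norming functionals.} Choose a functional $y_K$ of norm one
with $y_K(x_K)=1$, and put $y_k=y_K\circ U^{K-k}$. Then $\|y_k\|\leq1$
and $y_k(x_k)=1$. By the equality case of H\"older's inequality, the
coordinates satisfy
\begin{equation}
\label{e:holder}
|y_{k,j}|=|x_{k,j}|^{\alpha}\qquad(0\leq k\leq K,\ 1\leq j\leq n).
\end{equation}

3. {\em Interpolation.} Let $P$ be the projection of $\C^n$ onto the
range of $U^n$ along its kernel. On this range $U$ is invertible, so it
equals $e^{H}$ for an operator $H$ whose eigenvalues have imaginary
parts in $[-\theta,\theta]$. Put
\[
x(t)=e^{tH}Px,\qquad y(t)=y_K\circ e^{(K-t)H}P .
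\]
For integers $k$ we have $x(k)=U^kx$ if $k\geq n$, and $y(k)=y_k$ if
$0\leq k\leq K-n$. Moreover,
\begin{equation}
\label{e:pairing}
y(t)\bigl(x(t)\bigr)=y_K(x_K)=1\qquad\text{for all }t .
\end{equation}
Let $I=[n,K-n]$, an interval of length $L=6n^4-2n$. Since
$n^4-12n+15>0$ for all $n\geq1$,
\begin{equation}
\label{e:L}
L>5(n^4+2n-3).
\end{equation}

4. {\em Extension of~\eqref{e:holder}.} Fix a coordinate, and let $u(t)$
and $v(t)$ be this coordinate of $x(t)$ and of $y(t)$. We claim that
\begin{equation}
\label{e:all}
|v(t)|=|u(t)|^\alpha\qquad\text{for all real }t .
\end{equation}
Both functions are exponential polynomials of order at most $n$, whose
exponents have imaginary parts in $[-\theta,\theta]$. By
Lemma~\ref{l:zeros}, each is either identically zero or has at most
$n-1+2L/15$ zeros in $I$. This number is less than $L+1$.
By~\eqref{e:holder}, $u$ and $v$ vanish at the same integers of $I$. If
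they vanish at all of them, then $u\equiv v\equiv0$ and~\eqref{e:all}
holds. So assume that both are nonzero at some integer $k_0\in I$.

Define the entire functions
\[
a(t)=u(t)\overline{u(\bar t)},\qquad c(t)=v(t)\overline{v(\bar t)},
\qquad W=\alpha a'c-ac' .
\]
Each of $a$ and $c$ lies in a space of dimension at most $n^2$ that is
closed under differentiation. So $W$, if nonzero, has order at most
$n^4$. Its width is at most $8\theta$.

The integers divide $I$ into $L$ closed unit intervals. A zero of $uv$
that is not an integer lies in one of them. An integer zero lies in at
most two, but it is a zero of both $u$ and $v$. Hence at least
$L-2(n-1)-4L/15$ of the intervals contain no zero of $uv$. On each of
these, the real function $\alpha\log a-\log c$ is smooth, and it
vanishes at both endpoints by~\eqref{e:holder}. Its derivative is
$W/(ac)$, so $W$ has a zero in the interior of the interval. If $W$
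were nonzero, Lemma~\ref{l:zeros} would give
\[
L-2(n-1)-\frac{4L}{15}\leq n^4-1+\frac{8L}{15},
\]
contrary to~\eqref{e:L}. Thus $W\equiv0$.

It follows that $\alpha\log|a|-\log|c|$ is locally constant on the
complement in $\C$ of the zeros of $ac$. This complement is connected,
and the value at $k_0$ is zero. By continuity, $|c|=|a|^\alpha$ on
$\C$, which proves~\eqref{e:all}.

5. {\em Conclusion.} By~\eqref{e:all} and~\eqref{e:pairing}, for every
real $t$,
\[
\|x(t)\|_p^p=\sum_j|x(t)_j|\,|y(t)_j|\geq\bigl|y(t)(x(t))\bigr|=1 .
\]
Hence $\|U^kx\|\geq1$ for all $k\geq n$. The sequence $\|T^kx\|$ is
nonincreasing, so it is constantly $1$. Finally, if $\|T^q\|=1$, we may
take for $x$ a unit vector at which this norm is attained, and obtain
$\rho(T)=1$.
\end{proof}

In terms of the core, the theorem says that the sets $R(T^k)$ reach
their limit within $q$ steps.

\begin{corollary}
\label{c:stab}
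With $T$ and $q$ as in Main Theorem~\ref{t:explicit}, we have
$R(T^q)=S\cap\core(T)$.
\end{corollary}
\begin{proof}
Only the inclusion $R(T^q)\subseteq\core(T)$ needs proof. Let
$\|x\|=\|T^qx\|=1$. The limit points of the sequence $(T^k)$ form a
compact semigroup, which therefore contains an idempotent $E$. By Main
Theorem~\ref{t:explicit}, $\|Ex\|=1$. The contraction $E$ maps
$(x+Ex)/2$ to $Ex$, so this midpoint has norm one. Strict convexity
gives $x=Ex$. Thus $x=\lim T^{k_j}x$ for some $k_j\to\infty$, and $x$
lies in each of the closed sets $T^k(B)$. The same then holds for $T^qx$.
\end{proof}

\section{Examples}
\label{s:examples}

We give two examples. The first shows that tameness alone does not
imply Main Theorem~\ref{t:uniform}. The second shows that the bound in
that theorem must depend on $m$.

\medskip
\noindent{\em Example 1.} Let $\gamma(t)=(t,t^2)$, and let $B$ be the
convex hull of the points $\pm\gamma(t)$ with $0\leq t\leq1$. This is
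the unit ball of a semialgebraic norm on $\R^2$. For $1/2\leq s\leq1$,
the functional $f_s(x)=(2sx_1-x_2)/s^2$ satisfies
\[
f_s(\gamma(t))=1-(1-t/s)^2\in[0,1]\qquad(0\leq t\leq1),
\]
with value $1$ at $t=s$. Hence $\gamma(s)\in S$.

Given $k\geq2$, put $\lambda=2^{-1/k}$ and
$T=\operatorname{diag}(\lambda,\lambda^2)$. Since
$T\gamma(t)=\gamma(\lambda t)$, the map $T$ is a contraction, and
$T^k\gamma(1)=\gamma(1/2)$. So $\|T^k\|=1$, while $\rho(T)=\lambda<1$.
As $k$ is arbitrary, the critical exponent is infinite.

Here the cell $\{\gamma(s)\colon 1/2<s<1\}$ returns under $T$, but its
analytic continuation runs into the origin. For the same reason, any
analytic function on a neighbourhood of $B$ that vanishes on $S$ also
vanishes at the origin. So this norm does not satisfy the hypothesis
of~\cite{LW}, although Main Theorem~\ref{t:tame} applies to it.

\medskip
\noindent{\em Example 2.} Let $1<p<\infty$. In real $\ell_p^2$ choose
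pairwise nonproportional unit vectors $v_1,\ldots,v_{m+1}$, with
norming functionals $f_1,\ldots,f_{m+1}$. By strict convexity,
$|f_a(v_b)|<1$ for $a\neq b$. Put $T_ax=f_a(x)\,v_{a+1}$ for
$1\leq a\leq m$. For $w=a_1\ldots a_k$,
\[
\|T_w\|=\prod_{j=1}^{k-1}\bigl|f_{a_{j+1}}(v_{a_j+1})\bigr| .
\]
This equals one exactly when $a_{j+1}=a_j+1$ for all $j$. So the word
$12\ldots m$ gives a product of norm one, and no longer word does.
Therefore $\jsr(\Sigma)<1$, and $K(N,m)>m$ for all $N\geq2$.

\end{document}
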